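\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\AA}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Spec}{Spec}
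\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\title{Birational motives of Severi--Brauer varieties of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a central simple algebra $A$ over a perfect field, we prove that the zero slice of its Severi--Brauer variety is the sheaf $\ZZ_A$ of twisted integers. Kahn and Levine had obtained this for algebras of prime degree. We deduce it from a theorem on arbitrary smooth projective varieties: an integer that kills the zero-cycles of degree zero over all field extensions also kills all the higher homology sheaves of the birational motive. No rational point or zero-cycle of degree one is required. In characteristic zero, it suffices that the integer kill the Albanese kernel.

The theorem also determines the birational motives of quadrics and of Rost motives, and it yields a presentation of the higher Chow group $\CH^{\dim X}(X,1)$ of a Severi--Brauer variety or a quadric $X$.
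\end{abstract}

\tableofcontents

\section*{Introduction}

This article is concerned with birational motives of varieties without rational points. The category of birational motives of Kahn and Sujatha \cite{KS} is obtained from Voevodsky's category of effective motives by inverting dense open immersions. The image $\nu_{\le 0}M(X)$ of the motive of a smooth projective variety $X$ is the zeroth layer of its slice filtration \cite{HK}. It is a complex of sheaves whose homology in degree zero is $F\mapsto \CH_0(X_F)$. Its higher homology sheaves are birational invariants of $X$ about which little is known. Already the first one measures the indecomposable classes in the higher Chow group $\CH^{\dim X}(X,1)$.

Slices owe their importance to the spectral sequence from motivic cohomology to $K$-theory. Voevodsky \cite{Vo} and Levine \cite{Le} proved that the zero slices of the sphere spectrum and of algebraic $K$-theory are both given by the sheaf $\ZZ$. Kahn and Levine \cite{KL} studied the twisted form of this theorem. Given a central simple algebra $A$, they introduced the subsheaf $\ZZ_A\subset\ZZ$ with
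$$\ZZ_A(F)=\ind(A_F)\,\ZZ,$$
and proved that it is the zero slice of the $K$-theory of $A$; see \cite{ENY} for the extension to Azumaya algebras. In the twisted setting, the role of the point is played by the Severi--Brauer variety $\SB(A)$. Kahn and Levine computed all the slices of its motive when the degree of $A$ is a prime different from the characteristic. In particular, they obtained
$$\nu_{\le0}M(\SB(A))\simeq \ZZ_A$$
in that case. To our knowledge, the validity of this formula in composite degree has remained open.

In homological degree zero, the formula is Panin's theorem that the degree map is injective on $\CH_0(\SB(A))$. The problem is the vanishing of the higher homology. The usual tool for such questions, the decomposition of the diagonal \cite{BS}, compares the generic point with a zero-cycle defined over the ground field. It therefore shows only that the higher homology is killed by the index of $A$.

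We prove the formula for all $A$, by showing that the index can be removed from such bounds for every variety. The proof uses no special geometry of Severi--Brauer varieties.

In the first section, we recall the birational localisation of spaces and spectra. We denote by $h_i(X)$ the homotopy sheaves of the zero slice of $\Sigma^\infty X_+$. After inverting the exponential characteristic, they are the homology sheaves of $\nu_{\le0}M(X)$.

In the second section, we establish the following result.

\begin{thm*}
Let $X$ be a smooth, projective, geometrically connected variety over a perfect field $k$, and let $m\geq1$ be an integer.
\begin{enumerate}
\item Assume that $m$ kills the kernel of $\deg:\CH_0(X_F)\to\ZZ$ for every finitely generated extension $F/k$. Then $m\cdot h_i(X)=0$ for all $i\ge1$.
\item If $k$ has characteristic zero, the same conclusion holds as soon as $m$ kills the Albanese kernel of $X_F$ for every such $F$.
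\end{enumerate}
\end{thm*}

This is Corollary \ref{exponent}. The main step is Proposition \ref{spherical}, which states that every class in $h_i(X)$ comes from a sphere in the \emph{unstable} birational homotopy type of some smooth variety $Y$ parameterising zero-cycles on $X$. This allows us to compare the generic member of the family with a second generic member, rather than with a cycle over $k$. Their difference has degree zero whatever the index of $X$.

The varieties $Y$ are the framed Hilbert schemes of \cite{EHKSY}, whose theory builds on \cite{GP}. Their use for computing slices is due to Bachmann and Elmanto \cite{BE}, who treat the case of a point, and we rely on their results throughout. The study of zero-cycles through rational curves on symmetric powers, which is a degree zero analogue, appears in the work of Krashen \cite{Kr}.

In the third section, we turn to applications.

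\begin{thm*}
Let $k$ be a perfect field of exponential characteristic $p$, and let $X$ be a Severi--Brauer variety or a smooth projective quadric over $k$, of dimension $d\ge1$.
\begin{enumerate}
\item We have $h_i(X)=0$ for $i\neq0$, and $h_0(X)(F)=\ind(X_F)\,\ZZ$. In particular, $\nu_{\le0}M(\SB(A))\simeq\ZZ_A$ with $\ZZ[1/p]$-coefficients, for every $A$.
\item If $X=\SB(A)$, the tautological bundle identifies the zero slice of $\Sigma^\infty X_+$ with that of the $K$-theory of $A$.
\item After inverting $p$, the group $\CH^d(X,1)$ is isomorphic to the Somekawa $K$-group $K(k;\underline{\CH}_1(X),\Gm)$.
\end{enumerate}
\end{thm*}

The three points are proved in Corollaries \ref{sb}, \ref{ktheory} and \ref{chow}. We do not compute the higher slices. For those, the formula of Kahn and Levine is false in general, as we recall in Example \ref{higher}.

\subsection*{Notations}

We use the language of $\infty$-categories, so that all colimits are homotopy colimits.
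\begin{itemize}
\setlength\itemsep{0em}
\item $k$ is a perfect field, $p$ its exponential characteristic, and $\Lambda=\ZZ[1/p]$.
\item $F$ is a finitely generated extension of $k$. Presheaves are evaluated on $F$ by taking the colimit over its smooth models.
\item $\Sm_K$ is the category of smooth separated schemes of finite type over a field $K$.
\item $\SH(k)$ is the category of motivic spectra, $s_0$ is the zero slice functor, and $\omega^\infty$ is the forgetful functor to presheaves of spectra on $\Sm_k$.
\item $M(X)$ is the motive of $X$, with $\Lambda$-coefficients unless otherwise stated.
\item For $X$ smooth and projective, $A_0(X_F)$ is the kernel of $\deg:\CH_0(X_F)\to\ZZ$, and $\ZZ_X(F)=\ind(X_F)\,\ZZ$ is its image.
\item If $X$ is moreover geometrically connected, with Albanese variety $B$, then $T(X_F)$ is the kernel of the Albanese map $A_0(X_F)\to B(F)$.
\item If $E$ is a spectrum and $f:S^i\to\Omega^\infty E$ is an unpointed map, with $i\ge1$, then $\langle f\rangle\in\pi_iE$ is the class of $f-f(*)$. It depends only on the free homotopy class of $f$, is additive in $f$, and vanishes on constant maps.
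\end{itemize}

\section{Birational localisation and the zero slice}

In this section, we collect the formal properties of birational spaces and compare the descriptions of the zero slice that we shall use.

\subsection{Birational spaces}

Let $K$ be any field.

\begin{defn}
A presheaf $P$ of spaces or of spectra on $\Sm_K$ is \emph{birational} if it sends finite disjoint unions to products, and sends dense open immersions and the projections $U\times\AA^1\to U$ to equivalences. We denote by $L$ the left adjoint to the inclusion of birational presheaves into all presheaves.
\end{defn}

We speak of birational spaces and birational spectra. If $E$ is a birational spectrum and $Y\in\Sm_K$ has generic points $\eta_1,\dots,\eta_r$, the Yoneda lemma gives
\begin{equation}\label{yoneda}
\pi_0\Map(LY,\Omega^\infty E)=\pi_0E(Y)=\prod_j\pi_0E(\eta_j).
\end{equation}
We shall use the same letter for an element of $\pi_0E(Y)$ and for the corresponding map $LY\to\Omega^\infty E$. The next lemma is standard; compare \cite[Section 3]{BE}.

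\begin{lem}\label{formal}
\begin{enumerate}
\item Birational presheaves satisfy Nisnevich descent.
\item Filtered colimits and coproducts in the category of birational spaces commute with evaluation on a connected scheme.
\item On presheaves of spaces, $L$ preserves finite products.
\end{enumerate}
\end{lem}

\begin{proof}
Consider an elementary Nisnevich square, given by an open subset $U$ of a connected scheme $W$ and an étale map $V\to W$. If $U$ is empty, then $V\to W$ is an isomorphism. Otherwise both $U\to W$ and $U\times_WV\to V$ are dense open immersions. In either case, a birational presheaf sends the square to a cartesian square. This proves 1.

A sectionwise filtered colimit of birational spaces is birational. So is the presheaf obtained by forming a coproduct sectionwise on connected schemes and extending by products. This proves 2.

The morphisms at which we localise are stable under product with a smooth scheme. Hence $L$-equivalences are stable under products with arbitrary presheaves. As a product of birational spaces is birational, point 3 follows.
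\end{proof}

By point 1, $L$ is the motivic localisation followed by the functor $L_{\mathrm{bir}}$ of \cite{BE}. Point 3 has the following consequence, which will replace the decomposition of the diagonal.

\begin{lem}\label{difference}
Let $E$ be a birational spectrum, $Y\in\Sm_K$ and $f\in\pi_0E(Y)$. Assume that $p_1^*f=p_2^*f$ at every generic point of $Y\times_K Y$. Then, for all $U\in\Sm_K$, $i\ge1$ and $a:S^i\to LY(U)$, we have $\langle f\circ a\rangle=0$ in $\pi_iE(U)$.
\end{lem}

\begin{proof}
Let $y:S^i\to LY(U)$ be the constant map with value $a(*)$, and consider
$$b=(a,y):S^i\longrightarrow LY(U)\times LY(U)\simeq L(Y\times_K Y)(U).$$
By \eqref{yoneda}, the map $p_1^*f-p_2^*f:L(Y\times_K Y)\to\Omega^\infty E$ is null-homotopic. Its composite with $b$ is $f\circ a-f\circ y$, which represents $\langle f\circ a\rangle$.
\end{proof}

\subsection{The zero slice of a variety}

We return to the perfect field $k$. We shall use two theorems of Levine \cite{Le}, the second of which is due to Voevodsky \cite{Vo} in characteristic zero; see also \cite[Lemma 3.1, Section 4 and Corollary 5.3]{BE}.
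\begin{itemize}
\item[(S1)] For every effective $E\in\SH(k)$, we have $\omega^\infty s_0E\simeq L\,\omega^\infty E$.
\item[(S2)] The unit map identifies the zero slice of the sphere spectrum with the motivic cohomology spectrum $H\ZZ$.
\end{itemize}

\begin{defn}
For $X\in\Sm_k$, we set $N(X)=\omega^\infty s_0\Sigma^\infty X_+$ and $h_i(X)=\pi_iN(X)$.
\end{defn}

By (S1), $N(X)$ is a birational spectrum. Thus $h_i(X)(U)=h_i(X)(k(U))$ for every connected $U\in\Sm_k$.

For $M\in\DM^{\eff}(k,\Lambda)$, recall from \cite{HK,KS} the triangle
\begin{equation}\label{triangle}
\underline{\Hom}(\Lambda(1),M)(1)\longrightarrow M\longrightarrow\nu_{\le0}M,
\end{equation}
whose last term is birational.

\begin{lem}\label{comparison}
Let $X$ be smooth and projective, and let $C(X)$ be its Suslin complex with integral coefficients, viewed as a sheaf of spectra.
\begin{enumerate}
\item We have $N(X)\simeq L\,C(X)$.
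\item The homology sheaves of $\nu_{\le0}M(X)$ are the $h_i(X)\otimes\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
By (S2), the fibre of $\Sigma^\infty X_+\to H\ZZ\wedge X_+$ is $1$-effective, so the two spectra have the same zero slice. Since $\Sigma^\infty X_+$ is dualisable, the projection formula identifies $H\ZZ\wedge X_+$ with the motivic spectrum underlying the integral motive of $X$. By Voevodsky's cancellation theorem, we get $\omega^\infty(H\ZZ\wedge X_+)\simeq C(X)$. Point 1 now follows from (S1).

Motives with $\Lambda$-coefficients are the same as modules over $H\Lambda$, by \cite{RO} and \cite{HKO}. The forgetful functor from $\DM^\eff(k,\Lambda)$ to sheaves of spectra thus sends $M(Y)(1)[1]$ to $\omega^\infty(H\Lambda\wedge Y_+\wedge\Gm)$, for every $Y\in\Sm_k$. This object is killed by $L$, according to (S1). As the forgetful functor preserves colimits, $L$ kills the first term of \eqref{triangle}. The spectrum underlying $\nu_{\le0}M(X)$ is therefore $L(C(X)[1/p])=N(X)[1/p]$.
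\end{proof}

\section{Higher homology and zero-cycles}

In this section, we describe $N(X)$ as a group completion, show that its homotopy classes come from smooth varieties, and deduce the main theorem.

\subsection{A model by framed Hilbert schemes}

Let $\Corr^\fr$ be the semiadditive symmetric monoidal $\infty$-category of smooth $k$-schemes and framed correspondences \cite{EHKSY}. Let $X$ be smooth and quasi-projective, and set $h^\fr(X)=\Corr^\fr(-,X)$. This is a presheaf of $E_\infty$-monoids, and we denote by $\mathrm B^j$ the sectionwise $j$-fold bar construction. We need the following facts.
\begin{itemize}
\item[(F1)] The presheaf $h^\fr(X)$ is motivically equivalent to $\colim_r\coprod_n\Hilb^\fr_n(\AA^r,X)$, and each $\Hilb_n^\fr(\AA^r,X)$ belongs to $\Sm_k$ (\cite[Sections 2.3 and 5.1]{EHKSY}, \cite[Section 2]{BE}).
\item[(F2)] The spectrum $\omega^\infty\Sigma^\infty X_+$ is the motivic localisation of $\colim_j\Sigma^{-j}\Sigma^\infty_{S^1}\mathrm B^jh^\fr(X)$ (\cite[Section 3.5]{EHKSY}, \cite[proof of Lemma 5.2]{BE}).
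\item[(F3)] Forgetting framed transfers commutes with the motivic and the birational localisations (\cite[Section 3.2]{EHKSY}, \cite[Lemma 3.1]{BE}).
\item[(F4)] The degree identifies $Lh^\fr(\Spec k)$ with the constant sheaf $\NN$ \cite[Theorem 4.1]{BE}.
\end{itemize}

Set $\mathcal M=Lh^\fr(X)$. By (F3), the map $h^\fr(X)\to\mathcal M$ is a morphism of presheaves with framed transfers, and in particular of presheaves of $E_\infty$-monoids.

\begin{prop}\label{model}
For every $U\in\Sm_k$, the spectrum $N(X)(U)$ is the connective spectrum associated with the group completion $\mathcal M(U)^\gp$. If $X$ is projective, then $h_0(X)(F)=\CH_0(X_F)$.
\end{prop}

\begin{proof}
Let $N'(U)$ be the connective spectrum associated with $\mathcal M(U)^\gp$. Since $\mathcal M$ is birational and group completion preserves finite products, $N'$ is a birational spectrum. Moreover,
$$N'=\colim_j\Sigma^{-j}\Sigma^\infty_{S^1}\mathrm B^j\mathcal M.$$
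The map $\mathrm B^jh^\fr(X)\to\mathrm B^j\mathcal M$ is a colimit of finite powers of $h^\fr(X)\to\mathcal M$. It is thus an $L$-equivalence, by Lemma \ref{formal}. From (F2) and (S1), we obtain $N'\simeq L\,\omega^\infty\Sigma^\infty X_+\simeq N(X)$.

Assume that $X$ is projective. The sheaf of spectra $C(X)$ is connective, and its zeroth homotopy sheaf is the birational sheaf $\underline{\CH}_0(X):F\mapsto\CH_0(X_F)$; see \cite{HK,KS}. For every birational sheaf of abelian groups $\mathcal F$, Lemma \ref{comparison} gives
$$\Hom(h_0(X),\mathcal F)=[N(X),H\mathcal F]=[C(X),H\mathcal F]=\Hom(\underline{\CH}_0(X),\mathcal F).$$
We conclude by the Yoneda lemma.
\end{proof}

\subsection{Realising homotopy classes on varieties}

In general, group completion creates new homotopy classes, because it involves a plus construction. We first check that this does not happen here.

\subsubsection*{The group completion is a telescope}

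We recall a standard criterion \cite[Proposition 5.1]{BEHKSY}. Let $P$ be an $E_\infty$-monoid in spaces and $x\in P$. If the cyclic permutation of the summands of $3x$ is trivial in $\pi_1(P,3x)$, then the localisation of $P$ at $x$ is the telescope
\begin{equation}\label{telescope}
P[-x]\simeq\colim\bigl(P\xrightarrow{+x}P\xrightarrow{+x}\cdots\bigr).
\end{equation}

\begin{lem}\label{cyclic}
The hypothesis of this criterion holds for every $U\in\Sm_k$ and every $x\in\mathcal M(U)$.
\end{lem}

\begin{proof}
As $\mathcal M$ has framed transfers, $x$ defines a morphism $h^\fr(U)\to\mathcal M$ of presheaves with framed transfers. For $V\in\Sm_k$, we obtain maps of $E_\infty$-monoids
$$\Corr^\fr(V,\Spec k)\xrightarrow{\ \times U\ }\Corr^\fr(V\times U,U)\longrightarrow\mathcal M(V\times U),$$
which are natural in $V$. For $V=\Spec k$, the composite sends the identity to $x$.

The presheaf $V\mapsto\mathcal M(V\times U)$ is birational. By (F4), the map
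$$h^\fr(\Spec k)(k)\longrightarrow\mathcal M(U)$$
therefore factors through the discrete space $\NN$, and it kills all loops. The cyclic permutation of $3x$ is the image of the cyclic permutation of three copies of the identity, so it is trivial.
\end{proof}

\subsubsection*{Spheres in families of zero-cycles}

\begin{prop}\label{spherical}
Let $U\in\Sm_k$ be connected, $i\ge1$ and $\xi\in h_i(X)(U)$. There exist a connected $Y\in\Sm_k$, a class $u\in h_0(X)(Y)$ and a map $a:S^i\to LY(U)$ such that
$$\xi=\langle u\circ a\rangle.$$
\end{prop}

\begin{proof}
By Proposition \ref{model}, $\xi$ is represented by a map $S^i\to\mathcal M(U)^\gp$. The group completion is the filtered colimit of the localisations of $\mathcal M(U)$ at finite sets of elements, and localising at a finite set amounts to localising at its sum. Since $S^i$ is compact, our map factors through $\mathcal M(U)[-x]$ for some $x$.

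By Lemma \ref{cyclic}, it then factors through some stage of the telescope \eqref{telescope}. The map from the $n$-th stage to $\mathcal M(U)^\gp$ is the canonical map $\iota:\mathcal M(U)\to\mathcal M(U)^\gp$ followed by translation by $-nx$. Translations do not affect $\langle\,\cdot\,\rangle$, so we obtain $a':S^i\to\mathcal M(U)$ with $\langle\iota\circ a'\rangle=\xi$.

Now (F1) and Lemma \ref{formal} give
$$\mathcal M(U)\simeq\colim_r\coprod_{Y}LY(U),$$
where $Y$ runs through the connected components of the schemes $\Hilb^\fr_n(\AA^r,X)$, for $n\ge0$. As $S^i$ is compact and connected, $a'$ factors through a map $a:S^i\to LY(U)$ for one of these components. We take for $u$ the composite $LY\to\mathcal M\to\Omega^\infty N(X)$.
\end{proof}

\subsection{Passing to a generic fibre}

This subsection is needed only for the statement on the Albanese kernel. Assume that $k$ has characteristic zero. Let $B$ be an abelian variety over $k$, and let $K=k(B)$. Rational maps from smooth varieties to $B$ are everywhere defined, and $B$ contains no rational curve. Hence $B$ is a birational space with discrete values.

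Every $V\in\Sm_K$ is the generic fibre of a smooth $B$-scheme. It is thus the limit of the restrictions $V_\lambda\in\Sm_k$ of that scheme to the dense affine open subsets of $B$. Given a presheaf of spaces $P$ on $\Sm_k$ with a map to $B$, we define a presheaf on $\Sm_K$ by
$$P_K(V)=\colim_\lambda\,\mathrm{fib}\bigl(P(V_\lambda)\to B(V_\lambda)\bigr),$$
the fibre being taken over the structure map. If $P$ is represented by $Y\in\Sm_k$, then $P_K$ is represented by the generic fibre $Y_K$ of $Y\to B$, which is smooth over $K$.

\begin{lem}\label{fibre}
For every $Y\in\Sm_k$ with a morphism to $B$, we have $(LY)_K\simeq L(Y_K)$.
\end{lem}

\begin{proof}
As $B$ is birational, $Y\to B$ extends uniquely to $LY$. By the small object argument, $Y\to LY$ lies in the strongly saturated class of morphisms over $B$ generated by the dense open immersions, the $\AA^1$-projections, and the maps that compare finite coproducts of presheaves with disjoint unions of schemes.

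The functor $P\mapsto P_K$ preserves colimits. It sends each generator to a morphism of the same kind over $K$, because the generic points of a generic fibre are generic points of the total space. Hence $Y_K\to(LY)_K$ is an $L$-equivalence. Conversely, morphisms of these three kinds in $\Sm_K$ spread out to morphisms of the same kind in $\Sm_k$. Hence $(LY)_K$ is birational.
\end{proof}

For a birational spectrum $E$ over $k$, we similarly set $E|_K(V)=\colim_\lambda E(V_\lambda)$. This is a birational spectrum over $K$, and a map $LY\to\Omega^\infty E$ induces a map $(LY)_K\to\Omega^\infty E|_K$.

\subsection{The vanishing theorem}

\begin{thm}\label{main}
Let $X$ be a smooth, projective, geometrically connected $k$-variety, and let $\varphi:N(X)\to E$ be a morphism of birational spectra. Assume that one of the following conditions holds.
\begin{enumerate}
\item For every $F$, the map $\varphi:\CH_0(X_F)\to\pi_0E(F)$ vanishes on $A_0(X_F)$.
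\item The field $k$ has characteristic zero and, for every $F$, this map vanishes on $T(X_F)$.
\end{enumerate}
Then $\varphi:h_i(X)\to\pi_iE$ is zero for all $i\geq1$.
\end{thm}

\begin{proof}
Let $U$ be connected and $\xi\in h_i(X)(U)$. Choose $(Y,u,a)$ as in Proposition \ref{spherical}. Then $u$ is an element of $\CH_0(X_{k(Y)})$.

\medskip
\noindent\emph{First case.} At each generic point of $Y\times Y$, the classes $p_1^*u$ and $p_2^*u$ are obtained from $u$ by extension of scalars. They have the same degree, so $\varphi$ kills their difference. Lemma \ref{difference}, applied to $f=\varphi(u)$, gives
$$\varphi(\xi)=\langle\varphi(u)\circ a\rangle=0.$$

\medskip
\noindent\emph{Second case.} Let $B$ be the Albanese variety of $X$. We begin with two reductions.

First, we may assume that $u$ has degree zero. Indeed, replace $a$ by the map $(a,y)$ from the proof of Lemma \ref{difference}, $Y$ by the component of $Y\times Y$ to which this map corresponds, and $u$ by $p_1^*u-p_2^*u$. This does not change $\langle u\circ a\rangle$. The Albanese image of $u$ is now a point of $B(k(Y))$, that is, a morphism $g:Y\to B$. Extend it to $LY$. As $B(U)$ is discrete, $g\circ a$ is constant, and its value is a morphism $c:U\to B$.

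Second, we may assume that $c$ is dominant. To see this, choose a closed point $x\in X$, with residue field $k'$. The Weil restriction $R_{k'/k}(X_{k'})$ is smooth and geometrically connected, and it has a rational point. It carries a universal zero-cycle $z$ of degree $[k':k]$. Let $Y_0$ be its $r$-th power, and let $u_0\in A_0(X_{k(Y_0)})$ be the sum of the $r$ copies of $z-[x]$. Over $\bar k$, the image of $X$ generates $B$. Hence, for $r$ large, the morphism $g_0:Y_0\to B$ defined by $u_0$ is surjective.

We replace $Y$ by $Y\times Y_0$, $u$ by $u+u_0$, and $U$ by $U\times Y_0$. We replace $a$ by the pair formed by its pull-back and by the constant map whose value is the projection $U\times Y_0\to Y_0$. Then $c$ becomes $c+g_0$, which is dominant, and $\xi$ becomes its pull-back to $U\times Y_0$. Since $Y_0(k)\neq\varnothing$, the map $\pi_iE(U)\to\pi_iE(U\times Y_0)$ is injective. This justifies the reduction.

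Now let $K=k(B)$, and let $Y_K$ and $U_K$ be the generic fibres of $g$ and $c$. The map $a$ takes its values in the fibre of $LY(U)\to B(U)$ over $c$. By Lemma \ref{fibre}, it induces a map
$$a_K:S^i\longrightarrow L(Y_K)(U_K).$$
Let $\Spec F$ be a generic point of $Y_K\times_KY_K$. Both projections send it to the generic point of $Y$. The two resulting classes $p_1^*u,p_2^*u\in A_0(X_F)$ have the same Albanese image, namely $\Spec F\to\Spec K\to B$. Their difference lies in $T(X_F)$, so it is killed by $\varphi$.

Lemma \ref{difference}, applied over $K$ to $E|_K$, $\varphi(u)$ and $a_K$, shows that $\varphi(\xi)$ vanishes in $\pi_iE|_K(U_K)$. As $c$ is dominant, $U_K$ is a limit of dense open subsets of $U$, and this group is $\pi_iE(U)$.
\end{proof}

We obtain the first theorem of the introduction.

\begin{cor}\label{exponent}
Let $X$ be as in Theorem \ref{main} and let $m\ge1$. Assume that $m\cdot A_0(X_F)=0$ for all $F$, or that $k$ has characteristic zero and $m\cdot T(X_F)=0$ for all $F$. Then $m\cdot h_i(X)=0$ for all $i\ge1$. If $m=1$, then $\nu_{\le0}M(X)$ is the sheaf $\underline{\CH}_0(X)\otimes\Lambda$, placed in degree zero.
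\end{cor}

\begin{proof}
Apply Theorem \ref{main} to multiplication by $m$ on $N(X)$. The last assertion follows from Lemma \ref{comparison} and Proposition \ref{model}.
\end{proof}

\section{Severi--Brauer varieties and quadrics}

In this section, we combine the vanishing theorem with known computations of zero-cycles.

\subsection{The zero slices}

\begin{cor}\label{sb}
Let $X$ be a Severi--Brauer variety or a smooth projective quadric of positive dimension. Then $h_0(X)=\ZZ_X$, and $h_i(X)=0$ for $i\neq0$. In particular, for every central simple $k$-algebra $A$,
$$\nu_{\le0}M(\SB(A))\simeq\ZZ_A\otimes\Lambda.$$
\end{cor}

\begin{proof}
We have $A_0(X_F)=0$ over every field $F$. For Severi--Brauer varieties, this is Panin's theorem \cite{Pa}; see also \cite{CM,Kr}. For quadrics, it is due to Swan \cite{Sw} and Karpenko; see \cite[Section 71]{EKM} for a proof in all characteristics. We conclude by Corollary \ref{exponent} and the equality $\ind(\SB(A)_F)=\ind(A_F)$.
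\end{proof}

The same proof applies to the other projective homogeneous varieties for which the vanishing of $A_0$ over all extensions is established in \cite{CM} and \cite{Kr}.

Let $\mathrm{KGL}^A\in\SH(k)$ be the spectrum that represents the $K$-theory of $A$. By \cite{KL}, the spectrum $\omega^\infty s_0\mathrm{KGL}^A$ is the Eilenberg--Mac Lane spectrum of $\ZZ_A$, the identification being given by the reduced rank on $K_0(A_F)$. The tautological bundle on $X=\SB(A)$ is a bundle of $A$-modules, so it defines a morphism $\Sigma^\infty X_+\to\mathrm{KGL}^A$.

\begin{cor}\label{ktheory}
This morphism induces an equivalence $s_0\Sigma^\infty X_+\simeq s_0\mathrm{KGL}^A$.
\end{cor}

\begin{proof}
The functor $\omega^\infty$ is conservative on effective spectra. By Corollary \ref{sb}, it suffices to show that the induced endomorphism of the sheaf $\ZZ_A$ is the identity. The restriction maps of this sheaf are injective, so we may work over a field that splits $A$. There the class of a rational point is sent to the fibre of the tautological bundle, which has reduced rank one.
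\end{proof}

Theorem \ref{main} also applies to direct summands of motives.

\begin{ex}
Assume that $k$ has characteristic zero, and let $\ell$ be a prime. Let $R$ be the Rost motive of a symbol of length at least two modulo $\ell$. It is a direct summand of the motive of a norm variety $X$, with $\ZZ_{(\ell)}$-coefficients. The degree map of $X_F$ factors through $\CH_0(R_F)$, on which it is injective \cite[Appendix RM]{KM}. Therefore the projection from $N(X)$ to the spectrum underlying $\nu_{\le0}R$ satisfies the first condition of Theorem \ref{main}. After localisation at $\ell$, this projection is split surjective. It follows that $\nu_{\le0}R\simeq\ZZ_X\otimes\ZZ_{(\ell)}$.
\end{ex}

\subsection{Higher Chow groups and higher slices}

Let $\underline{\CH}_n(X)$ be the birational sheaf with transfers $F\mapsto\CH_n(X_F)$. By a theorem of Kahn and Yamazaki \cite{KY}, the value on $k$ of the tensor product $\underline{\CH}_1(X)\otimes\Gm$ of homotopy invariant sheaves with transfers is the Somekawa $K$-group $K(k;\underline{\CH}_1(X),\Gm)$. This group is the quotient of
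$$\bigoplus_{k'/k\text{ finite}}\CH_1(X_{k'})\otimes k'^{\times}$$
by the projection formula and Weil reciprocity.

\begin{cor}\label{chow}
Let $X$ and $m$ be as in Corollary \ref{exponent}, with $d=\dim X\geq1$. There is a natural map
$$K(k;\underline{\CH}_1(X),\Gm)\otimes\Lambda\longrightarrow\CH^d(X,1)\otimes\Lambda$$
whose kernel and cokernel are killed by $m$. It is an isomorphism if $X$ is a Severi--Brauer variety or a quadric.
\end{cor}

\begin{proof}
We use $\Lambda$-coefficients throughout. Set $D=\underline{\Hom}(\Lambda(1)[2],M(X))$. By duality, the $j$-th homology sheaf of $D$ takes the value $\CH^{d-1}(X_F,j)$ on $F$. It vanishes for $j<0$, and it is $\underline{\CH}_1(X)$ for $j=0$.

The first term of the triangle \eqref{triangle} for $M(X)$ is $D\otimes\Gm[1]$. By right exactness of the tensor product, its homology vanishes in degrees $\le0$ and equals $\underline{\CH}_1(X)\otimes\Gm$ in degree one. Moreover, $H_1(M(X))(k)=\CH^d(X,1)$. We obtain an exact sequence
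$$h_2(X)(k)\to K(k;\underline{\CH}_1(X),\Gm)\to\CH^d(X,1)\to h_1(X)(k)\to0,$$
and we apply Corollaries \ref{exponent} and \ref{sb}.
\end{proof}

We end by explaining why the rest of the computation of Kahn and Levine does not extend in the same form.

\begin{ex}\label{higher}
Let $X=\SB(A)$ have dimension $d$. If $A$ has prime degree different from the characteristic, then the $n$-th slice of $M(X)$ is $\ZZ_{A^{\otimes(n+1)}}(n)[2n]$ for $0\le n\le d$, by \cite{KL}. For an arbitrary algebra, write the $n$-th slice as $c_n(n)[2n]$. Huber and Kahn \cite{HK} show that the zeroth homology sheaf of $c_n$ is $\underline{\CH}_n(X)$. Karpenko \cite{Ka} has constructed algebras in characteristic zero for which $\CH^2(X)$ has non-zero torsion. For these algebras, $c_{d-2}$ is not a subsheaf of $\ZZ$, whereas $c_0=\ZZ_A$ by Corollary \ref{sb}.
\end{ex}

\end{document}
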